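\documentclass[fleqn,a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[USenglish]{babel}

\newtheorem{atheorem}{Theorem}
\newtheorem{alemma}{Lemma}
\theoremstyle{definition}
\newtheorem{adefinition}{Definition}
\newtheorem{aexample}{Example}
\newtheorem{aremark}{Remark}
\begin{document}

\title{\textbf{Five Steps of Farsightedness Suffice in \\ Priority-Based Matching}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how far ahead agents who move one at a time must look for a Pareto efficient matching to be stable. We show that five steps suffice, whatever the size of the market. In every one-to-one priority-based matching problem, the Efficiency-Adjusted Deferred Acceptance (EADA) matching forms a singleton horizon-$k$ vNM stable set for every $k\geq 5$. Four steps do not suffice for any efficient mechanism that respects top priorities. When objects have arbitrary capacities, every $k\geq 9$ works. In contrast, every efficient and strategy-proof mechanism requires, in the worst case, a horizon larger than the number of agents.
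\end{abstract}

\section{Introduction}\label{S1}

When school seats or houses are allocated by priority, stability and efficiency are in conflict. The Deferred Acceptance (DA) mechanism of Gale and Shapley (1962) is stable but may be Pareto inefficient. The Top Trading Cycles (TTC) mechanism of Shapley and Scarf (1974) and Abdulkadiro\u{g}lu and S\"onmez (2003) is efficient but may be unstable. The conflict rests on myopia, and it disappears if agents foresee all the consequences of their moves. In the laboratory, however, subjects display only limited foresight (Kirchsteiger, Mantovani, Mauleon and Vannetelbosch, 2016).

Atay, Mauleon and Vannetelbosch (2022) introduce the horizon-$k$ vNM stable set to measure how much foresight is needed. Agents move one at a time, and each mover must be better off $k$ steps later. For one-to-one problems, they prove that the TTC matching forms such a set when $k\geq 3\gamma-1$, where $\gamma$ is the number of agents in the largest trading cycle. They also give the bound $2\gamma+1$. Since a cycle may contain all the agents, these bounds grow with the market. Moreover, the published version of their paper (2025a) reports that the results do not extend to many-to-one problems without more coordination among the agents.

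Can a fixed amount of foresight stabilize an efficient matching in every market? If so, which matching, and how much foresight? Can it be selected by a strategy-proof mechanism? We answer these questions.

Our main result is that, in every one-to-one problem and for every $k\geq 5$, the matching obtained from Kesten's (2010) Efficiency-Adjusted Deferred Acceptance (EADA) algorithm forms a singleton horizon-$k$ vNM stable set (Theorem \ref{T1}). In particular, horizon-$k$ vNM stable sets exist for all $k\geq 5$. The number five is exact: for $k\leq 4$, there is a problem in which no stable set contains an efficient matching that respects top priorities (Theorem \ref{T2}). With arbitrary capacities, and still one agent moving at a time, the EADA matching is stable for every $k\geq 9$ (Theorem \ref{T3}).

The proof is constructive. Myopic improvements first remove everyone who holds an object better than her EADA assignment, and no mover is ever displaced. What then remains is a collection of exchanges that hurt nobody. An exchange of any length can be carried out as a relay in which each participant is worse off for only a few steps. The difficulty is one of timing: an agent cannot be made worse off at a date to which she looked forward when making an earlier move. We show that these dates can always be avoided.

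Strategy-proofness is incompatible with any such bound. With $n\geq 3$ agents and $k\leq n$, no efficient and strategy-proof mechanism always selects from a horizon-$k$ vNM stable set (Theorem \ref{T4}). So the growth of the horizon is not a defect of TTC in particular. Finally, the EADA matching is the only one that can be reached from everywhere without strategic displacements (Theorem \ref{T5}).

The closest earlier result is due to Do\u{g}an and Ehlers (2023). Using the myopic-farsighted stable set of Herings, Mauleon and Vannetelbosch (2020), they show that the EADA matching forms a singleton stable set when one side of the market is fully farsighted and the other is myopic. The link between EADA and unlimited farsightedness is thus theirs; our contribution is the constant horizon. Atay, Mauleon and Vannetelbosch (2025b) stabilize the TTC matching with three steps when groups can move, so that one step may involve a whole cycle. Herings and van Ravenswaaij (2025) study limited farsightedness in housing markets. Other foundations for EADA are given by Ehlers and Morrill (2020), Reny (2022), and Troyan, Delacr\'etaz and Kloosterman (2020). The first part of our path is related to the reassignment chains of the last paper and to the paths to stability of Roth and Vande Vate (1990). The device of vacating an object to start an exchange comes from Atay, Mauleon and Vannetelbosch (2022).

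Section \ref{S2} presents the model, Section \ref{S3} the EADA algorithm, and Section \ref{S4} the solution concept. Section \ref{S5} proves the main result and its sharpness. Section \ref{S6} treats capacities, strategy-proofness and the characterization of EADA, and concludes.

\section{Priority-based matching problems}\label{S2}

A problem is a list $\langle I,S,q,P,F\rangle$ where
\begin{itemize}
\item[(\textbf{i})] $I$ is a set of $n$ agents and $S$ is a finite set of objects,
\item[(\textbf{ii})] $q_s\geq 1$ is the capacity of object $s$,
\item[(\textbf{iii})] $P_i$ is a strict preference of agent $i$ over the \emph{positions} $S\cup\{i\}$, where position $i$ means being unassigned,
\item[(\textbf{iv})] $F_s$ is a strict priority order of object $s$ over $I$.
\end{itemize}
The problem is \emph{one-to-one} if $q_s=1$ for all $s$. We write $R_i$ for the weak preference. Object $s$ is \emph{acceptable} to $i$ if $s\,P_i\,i$. An agent \emph{outranks} another at $s$ if she has higher priority for $s$.

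A matching $\mu$ gives each agent $i$ a position $\mu(i)$, with at most $q_s$ holders of each object $s$. An object is \emph{full} if it has $q_s$ holders, and otherwise has a \emph{vacancy}. We write $\mu'\succeq\mu$ if $\mu'(i)\,R_i\,\mu(i)$ for all $i$. A matching $\mu$ is \emph{Pareto efficient} if $\mu'\succeq\mu$ implies $\mu'=\mu$. It is \emph{individually rational} if $\mu(i)\,R_i\,i$ for all $i$. It is \emph{stable} if it is individually rational and, whenever $s\,P_i\,\mu(i)$, object $s$ is full and all its holders outrank $i$. The DA matching $\mu^D$ is stable and satisfies $\mu^D\succeq\mu$ for every stable $\mu$ (Gale and Shapley, 1962).

Given $(I,S,q,F)$, a mechanism selects a matching for each preference profile. It is \emph{strategy-proof} if no agent ever gains by misreporting her preference.

\section{The Efficiency-Adjusted Deferred Acceptance algorithm}\label{S3}

We use Tang and Yu's (2014) version of Kesten's algorithm, with all agents consenting. Let $I_1=I$ and $S_1=S$.

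\begin{itemize}
\item[Round $r$.] Compute the DA matching of the problem restricted to $I_r$ and $S_r$. Together with the assignments of the agents removed earlier, it defines a matching $\sigma_r$. An object in $S_r$ is \emph{underdemanded} if no agent in $I_r$ prefers it to her position in $\sigma_r$. Remove the underdemanded objects, their holders, and the unassigned agents. The remaining sets are $I_{r+1}$ and $S_{r+1}$.
\item[End.] Stop after the round $\bar r$ in which the last agent is removed. The EADA matching is $\mu^E=\sigma_{\bar r}$.
\end{itemize}

Tang and Yu (2014) prove that the algorithm terminates and has the following properties.
\begin{itemize}
\item[(E1)] $\mu^E=\sigma_{\bar r}\succeq\dots\succeq\sigma_1=\mu^D$.
\item[(E2)] $\mu^E$ is Pareto efficient.
\item[(E3)] In any problem, if $\mu\succeq\mu^D$, then $\mu(i)=\mu^D(i)$ for every agent $i$ who is unassigned or holds an underdemanded object in $\mu^D$.
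\end{itemize}

\begin{alemma}\label{L1}
Let $h\in I_r$ and $s\,P_h\,\sigma_r(h)$. For every $r'\leq r$, we have $s\in S_{r'+1}$, and $\sigma_{r'}$ fills $s$ with agents of $I_{r'+1}$ who all outrank $h$.
\end{alemma}

\begin{proof}
For each $r'\leq r$, agent $h$ belongs to $I_{r'}$ and, by (E1), prefers $s$ to $\sigma_{r'}(h)$. So $s$ is not underdemanded in any of these rounds, and neither $s$ nor its holders are removed. The rest is the stability of the DA matching of round $r'$.
\end{proof}

\section{Horizon-$k$ vNM Stable Set}\label{S4}

An agent \emph{moves} in one of two ways. She may leave her object and become unassigned. Or she may join another object $s$, giving up her current position. She can always join $s$ if it has a vacancy. If $s$ is full, she must outrank its lowest-priority holder, who is \emph{displaced} and becomes unassigned. For one-to-one problems, the next two definitions are those of Atay, Mauleon and Vannetelbosch (2022).

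\begin{adefinition}\label{D1}
A \emph{horizon-$k$ improving path} from $\mu$ to $\mu'\neq\mu$ is a sequence of distinct matchings $\mu=\mu_0,\dots,\mu_L=\mu'$ such that each $\mu_{l+1}$ results from $\mu_l$ by a move of an agent $i$ with
\[
\mu_{\min\{l+k,L\}}(i)\;P_i\;\mu_l(i).
\]
\end{adefinition}

We call $\mu_l$ the matching at \emph{date} $l$, and we say that the move from $\mu_l$ to $\mu_{l+1}$ is made at date $l$. A move is \emph{rewarded} if it satisfies the displayed condition. For $k=\infty$ we obtain \emph{farsighted improving paths}. Let $\phi_k(\mu)$ be the set of matchings reached from $\mu$ by a horizon-$k$ improving path.

\begin{adefinition}\label{D2}
A set $V$ of matchings is a \emph{horizon-$k$ vNM stable set} if it satisfies:
\begin{itemize}
\item[(IS)] $\phi_k(\mu)\cap V=\emptyset$ for every $\mu\in V$;
\item[(ES)] $\phi_k(\mu)\cap V\neq\emptyset$ for every $\mu\notin V$.
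\end{itemize}
\end{adefinition}

A mover is assessed exactly $k$ dates after her move. Hence a horizon-$k$ improving path need not be a horizon-$(k+1)$ improving path, and our paths will depend on $k$.

\section{Main Result}\label{S5}

\begin{atheorem}\label{T1}
In every one-to-one problem, $\{\mu^E\}$ is a horizon-$k$ vNM stable set for every $k\geq 5$, including $k=\infty$. From any other matching, $\mu^E$ is reached in at most $3n+1$ moves.
\end{atheorem}

The first part of the path needs no foresight. We construct it for arbitrary capacities.

\begin{alemma}\label{L2}
From any matching there is a possibly empty sequence of moves, called the \emph{opening}, that ends at a matching $\mu^*$ and has the following properties.
\begin{itemize}
\item[(a)] Every move makes the mover immediately better off. An agent who has moved is never displaced.
\item[(b)] First, all agents who hold unacceptable objects leave them. The other moves, called \emph{claims}, come in \emph{batches}. In a batch, distinct agents join one object in succession, and exactly the last of them displaces someone.
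\item[(c)] An agent who claims $s$ outranks every agent displaced from $s$ in the same or a later batch. An agent displaced from $s$ never claims $s$.
\item[(d)] $\mu^*$ is individually rational and $\mu^E\succeq\mu^*$.
\end{itemize}
\end{alemma}

\begin{proof}
Let the holders of unacceptable objects leave. We then proceed in stages $r=1,\dots,\bar r$ and maintain the following invariant: throughout stage $r$, no agent outside $I_r$ has a position that she prefers to her position in $\mu^E$. This is vacuous for $r=1$.

In stage $r$, call $h$ an \emph{intruder} if she prefers her current position to $\sigma_r(h)$. Intruders hold objects, and by the invariant they belong to $I_r$. Say that $i$ \emph{waits for} $s$ if $\sigma_r(i)=s$ and she prefers $s$ to her current position. As long as some object $s$ is held by an intruder $h$, has $v\geq0$ vacancies, and has more than $v$ agents waiting for it, let $v+1$ of these agents join $s$. This is a batch.

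By Lemma \ref{L1}, everyone who claims $s$ in this batch or has claimed it earlier outranks $h$. So the batch is feasible. The displaced agent is $h$ or is outranked by $h$, which gives the first part of (c). It follows that the displaced agent has not claimed $s$. She has therefore held $s$ from the start and has never moved, which gives (a). Anyone displaced from $s$ later has also held it from the start, and so outranks her. With the first part of (c), this gives the second part. Each batch displaces a new agent, so the stage ends. By (E1), no claim puts an agent above her position in $\mu^E$, so the invariant holds during the stage.

At the end of the stage, let $Z$ be the set of objects held by intruders. Let $s\in Z$ have $v$ vacancies and be held by $u$ intruders. By Lemma \ref{L1}, $\sigma_r$ assigns $s$ to $q_s$ agents. At most $q_s-v-u$ of them currently hold $s$, and at most $v$ wait for it. So at least $u$ of them are intruders. Summing over $Z$ shows that $\sigma_r(h)\in Z$ for every intruder $h$. By Lemma \ref{L1} again, all intruders belong to $I_{r+1}$. Since $\sigma_r$ and $\mu^E$ agree outside $I_{r+1}$, the invariant passes to the next stage. As $I_{\bar r+1}=\emptyset$, we obtain (d).
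\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A singleton satisfies (IS). For (ES), fix a finite $k\geq5$ and a matching $\mu\neq\mu^E$. We construct a path from $\mu$ to $\mu^E$.

\medskip\noindent\textbf{Step 1. The three parts of the path.}
The path starts with the opening of Lemma \ref{L2}, which reaches $\mu^*$ at some date $T$. For each agent $i$ who holds an object $\mu^*(i)\neq\mu^E(i)$, draw an arc from $\mu^*(i)$ to the object $\mu^E(i)$. Choose a maximal family of arc-disjoint simple directed cycles. From now on, a \emph{cycle} is one of these, identified with its set of agents. A cycle with $m\geq2$ members has $m$ \emph{labelings} $x_0,\dots,x_{m-1}$ such that
\[
\mu^E(x_{j+1})=\mu^*(x_j)\qquad(\text{indices modulo }m).
\]

In the second part of the path, the cycles are run one after another, and their members obtain their objects in $\mu^E$.

The third part is the \emph{closing}. The remaining arcs contain no directed cycle. So, as long as some agents are not at their positions in $\mu^E$, one of them is destined for an object that none of them holds. This object has a vacancy, and she joins it.

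\medskip\noindent\textbf{Step 2. Withdrawals and due dates.}
The \emph{fallback} of a cycle member is the position that she gave up by her last claim. If she has made no claim, her fallback is being unassigned. In a one-to-one problem every claim displaces someone, so an object vacated during the opening is not claimed again. Thus fallback objects are distinct and are vacant in $\mu^*$. We use three kinds of moves:
\begin{itemize}
\item[$x^-$:] agent $x$ \emph{withdraws} from $\mu^*(x)$ to her fallback;
\item[$x^0$:] agent $x$ \emph{returns} from her fallback to $\mu^*(x)$;
\item[$x^+$:] agent $x$ \emph{settles}, that is, joins $\mu^E(x)$ and never moves again.
\end{itemize}
The closing moves are also settlements. Settlements will displace nobody, and no agent will withdraw twice.

If an agent makes her last claim at date $l$, we say that she is \emph{due} at date $l+k$. At most one agent is due at any date, and nobody is due after $T+k-1$. We write $o_t$ for the agent due at $T+t$, if there is one. All moves are rewarded if the following two conditions hold.
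\begin{itemize}
\item[(A1)] No agent is withdrawn at a date at which she is due.
\item[(A2)] An agent who withdraws at date $l$ settles at date $l+k-1$ or earlier.
\end{itemize}
Indeed, every mover prefers her position in $\mu^E$ to the position she gives up. This covers settlements and all moves assessed at the end of the path, and (A2) covers withdrawals. After a return, the mover stays above her fallback. After an opening move, the mover stays above the position she gave up, except possibly while she is withdrawn. Even then, her fallback is better than the starting position of each of her opening moves other than her last claim. That claim is covered by (A1).

\medskip\noindent\textbf{Step 3. The standard schedule.}
Consider a labeled cycle with $m$ members, to be run from a date $t\geq T$. Call it \emph{short} if $m\leq k-1$ and \emph{long} otherwise. The standard schedule of a short cycle is
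\[
x_0^-,\ x_1^+,\ \dots,\ x_{m-1}^+,\ x_0^+ .
\]
Only $x_0$ withdraws, and she is withdrawn at dates $t+1,\dots,t+m$. The standard schedule of a long cycle is
\[
x_0^-,\ x_1^+,\dots,x_{k-3}^+,\ (x_{m-1}^-,x_0^+),\ (x_{m-2}^-,x_{m-1}^+),\dots,(x_{k-2}^-,x_{k-1}^+),\ x_{k-2}^+ .
\]
Here $x_0$ is withdrawn at dates $t+1,\dots,t+k-1$. Agent $x_{m-1}$ is withdrawn from date $t+k-1$, and the others only later. Each agent other than $x_0$ who withdraws settles at most three dates later. In both schedules, $x_{j+1}$ settles after $x_j$ has left $\mu^*(x_j)$. So the schedules are feasible and satisfy (A2).

Say that a cycle is \emph{blocked at $t$} if its standard schedule from $t$ violates (A1) for every labeling. Counting labelings gives two facts.
\begin{itemize}
\item[(B1)] A short cycle is blocked at $t$ if and only if the agents due at $t+1,\dots,t+m$ are exactly its $m$ members.
\item[(B2)] A long cycle can be blocked only if $t=T$, $m=k$, and $o_1,\dots,o_{k-1}$ are distinct members of it.
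\end{itemize}
For (B2), note that the condition on $x_0$ excludes at most $k-1$ labelings, and at most $k-2$ if $t>T$. The condition on $x_{m-1}$ excludes at most one, and none if $t>T$.

In both cases, a cycle blocked at $t$ contains the agent due at $t+1$. Hence at most one cycle is blocked at any date.

\medskip\noindent\textbf{Step 4. Two or more cycles.}
If there is a long cycle, run it first or, if it is blocked at $T$, second. Once it has been run, nobody is due any more, and the other cycles can follow.

Suppose that all cycles are short, and let $D$ be the total number of moves in their standard schedules. As long as two cycles remain, one of them is not blocked and can be run. By (B1), the cycle run last can be blocked only if it contains $o_{D-1}$. It therefore suffices to dispose of the cycle $C$ that contains $o_{D-1}$, if there is one. If $C$ is not blocked at $T$, run it first. Otherwise $o_1\in C$. Run another cycle first, and then run $C$ with $x_0=o_1$, whose only due date has passed.

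\medskip\noindent\textbf{Step 5. A single cycle.}
We may assume that the cycle is blocked at $T$. Label it so that $x_0=o_1$.

If $x_1\neq o_2$, let $x_1$ withdraw at date $T$, and run the standard schedule from $T+1$. Agent $x_1$ is withdrawn only at dates $T+1$ and $T+2$, when she is not due. Agent $x_0$ is withdrawn only after her due date. Nobody else is withdrawn before $T+k$. So (A1) and (A2) hold.

If $x_1=o_2$, let $c$ be the last claim of the opening. Its author is $o_{k-1}$, who is neither $x_0$ nor $x_1$. Replace $c$ by the three moves
\[
x_1^-,\ c,\ x_1^0 ,
\]
which also lead to $\mu^*$, and run the standard schedule from $T+2$. Agent $x_1$ is withdrawn at dates $T$ and $T+1$, and is due only at $T+2$. She withdraws at $T-1$ and settles at $T+3$, so (A2) holds because $k\geq5$. Agent $x_0$ is again withdrawn only after her due date. The author of $c$ is now due at $T+k$, and nobody besides $x_0$ and $x_1$ is withdrawn before $T+k+1$. So (A1) holds.

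\medskip\noindent\textbf{Step 6. The matchings are distinct.}
Suppose that $\mu_l=\mu_{l'}$ with $l<l'$, and consider the moves made between these dates. If the opening and all cycles are complete at date $l'$, the agent who moves at $l$ is better off at $l'$ than at $l$, which is a contradiction. So the interval contains no closing move.

Suppose that someone is displaced in the interval. She has held her object from the start, so she must regain it by date $l'$. She never claims it, by Lemma \ref{L2}(c), so she can regain it only by settling. All settlements follow the last displacement of the path. Hence the last displacement also lies in the interval, and its victim also settles in the interval. But this agent makes no later claim. She is unassigned in $\mu^*$ and settles only in the closing, a contradiction. So the interval contains no displacement. It then contains no settlement either, since a settlement is never undone.

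As every claim displaces someone, the interval contains no claim. A departure from an unacceptable object is never undone. So the interval consists of withdrawals and returns, and must contain both $x_1^-$ and $x_1^0$ of Step 5. These are separated by a claim, a contradiction.

\medskip
Thus $\mu^E\in\phi_k(\mu)$. Each opening move removes a different agent from her initial object, so $T\leq n$. Outside the opening, one agent moves at most three times and the others at most twice. Finally, every mover prefers the end of the path to the position she gives up, so the path also serves for $k=\infty$.
\end{proof}

\begin{aremark}\label{R1}
Join each agent to her acceptable objects. If this bipartite graph is a forest, there are no cycles in Step 1, nobody withdraws, and the path is improving for every $k\geq1$. If in addition $\phi_k(\mu^E)=\emptyset$, then $\{\mu^E\}$ is the only horizon-$k$ vNM stable set.
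\end{aremark}

The following family of problems illustrates the proof and yields our lower bounds.

\begin{aexample}\label{Ex1}
Let $m\geq2$. There are agents $i_0,i_1,\dots,i_m$ and objects $s_1,\dots,s_m$ of capacity one. Only acceptable objects are listed, and the unlisted priorities are arbitrary.
\begin{center}
\begin{tabular}{ccc}
\multicolumn{3}{c}{Agents}\\ \hline
$P_{i_0}$ & $P_{i_1}$ & $P_{i_j}$ ($j\geq2$)\\ \hline
$s_m$ & $s_m$ & $s_{j-1}$\\
 & $s_1$ & $s_j$\\
 & &
\end{tabular}
\qquad
\begin{tabular}{cc}
\multicolumn{2}{c}{Objects}\\ \hline
$F_{s_j}$ ($j<m$) & $F_{s_m}$\\ \hline
$i_j$ & $i_m$\\
$i_{j+1}$ & $i_0$\\
 & $i_1$
\end{tabular}
\end{center}
\end{aexample}

In $\mu^D$, each $i_j$ with $j\geq1$ holds $s_j$. In $\mu^E$, which is also the TTC matching, each of these agents holds her first choice. Agent $i_0$ is unassigned in both. For $1\leq j\leq m$, let $\lambda_j$ be the matching in which $i_j$ is unassigned, each $i_a$ with $1\leq a<j$ holds $s_a$, and all other agents hold their first choices. Letting the unassigned agent displace someone at each step produces the sequence
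\begin{equation}\label{chain}
\mu^E,\ \lambda_1,\ \lambda_2,\ \dots,\ \lambda_m,\ \mu^D .
\end{equation}
For $m=4$ and $k=5$, the path of Theorem \ref{T1} from $\lambda_1$ runs as follows. Agents $i_1$, $i_2$ and $i_3$ claim $s_1$, $s_2$ and $s_3$. Then $i_2$ withdraws, $i_4$ claims $s_4$, and $i_2$ returns. Finally $i_1$ withdraws, and $i_2,i_3,i_4,i_1$ settle in turn.

A matching \emph{respects top priorities} if each agent weakly prefers her position to every object for which she has the highest priority. In one-to-one problems, the DA, EADA and TTC matchings all have this property.

\begin{atheorem}\label{T2}
There is a one-to-one problem in which, for each $k\leq4$, no horizon-$k$ vNM stable set contains a Pareto efficient matching that respects top priorities.
\end{atheorem}

\begin{proof}
Take Example \ref{Ex1} with $m=3$. Only $\mu^D$ and $\mu^E$ respect top priorities, and $\mu^D$ is inefficient. We show that $\mu^E$ belongs to no stable set. An agent who holds her first choice never moves. An agent $i_a$ who holds $s_a$ cannot be displaced, and she gives it up only if she holds her first choice $k$ dates later. Dates beyond the end of a path refer to its last matching.

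Let $k\leq3$. A path from $\mu^D$ must start with some $i_a$ leaving $s_a$. For this move to be rewarded, the holder of her first choice must give it up at date 1, and $i_a$ must join it at date 2. The second mover then needs two further moves to obtain her own first choice, which is too late. So $\phi_k(\mu^D)=\emptyset$, and $\mu^D$ belongs to every stable set. As (\ref{chain}) is a horizon-$k$ improving path, (IS) excludes $\mu^E$.

Let $k=4$. Initial segments of (\ref{chain}) show that $\lambda_1,\lambda_2,\lambda_3\in\phi_4(\mu^E)$. The standard schedule of a short cycle shows that $\mu^E\in\phi_4(\mu^D)$. So a stable set containing $\mu^E$ contains none of $\lambda_1,\lambda_2,\lambda_3,\mu^D$. It violates (ES) once we prove that $\phi_4(\lambda_1)\subseteq\{\lambda_2,\lambda_3,\mu^D\}$.

A path from $\lambda_1$ follows (\ref{chain}) until, at some date $t\in\{1,2,3\}$, an agent $i_a$ with $1\leq a\leq t$ leaves $s_a$. Suppose that this happens. Then $i_a$ must hold her first choice at date $t+4$. Moreover, each $i_j$ with $1\leq j\leq t$ joined $s_j$ at date $j-1$, and must hold an acceptable object at date $j+3$.
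\begin{itemize}
\item[(i)] Let $a=1$. For $i_1$ to obtain $s_3$, the remaining $3-t$ displacements of (\ref{chain}) must occur, $i_3$ must give up $s_3$, and $i_1$ must join it. So she cannot hold $s_3$ before date 6, and she must hold $s_1$ at date 4. This is impossible if $t=3$. If $t\leq2$, it takes an additional move, so she cannot hold $s_3$ before date $7>t+4$.
\item[(ii)] Let $a=2$ and $t=3$. The only way for $i_2$ to hold an acceptable object at date 5 is to rejoin $s_2$ at date 4. This repeats a matching.
\item[(iii)] Let $a=t\in\{2,3\}$. Agent $i_{a-1}$ must hold an acceptable object at date $t+2$, and at date $t+1$ her first choice is held by someone who outranks her. So she does not give up $s_{a-1}$ at date $t+1$. She must therefore do so at $t+2$, and $i_a$ must join $s_{a-1}$ at $t+3$. The acceptable object that $i_a$ holds at date $t+3$ is then $s_a$, which she rejoined at $t+1$. This again repeats a matching.\qedhere
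\end{itemize}
\end{proof}

\section{Discussion}\label{S6}

\subsection{Objects with arbitrary capacities}

With capacities, an object must be full before anyone can be displaced from it. The opening may therefore refill a vacated place, and fallbacks may be lost. A slightly longer horizon makes up for this.

\begin{atheorem}\label{T3}
In every problem $\langle I,S,q,P,F\rangle$, the set $\{\mu^E\}$ is a horizon-$k$ vNM stable set for every $k\geq9$, including $k=\infty$.
\end{atheorem}

\begin{proof}
We follow the proof of Theorem \ref{T1} with two changes. A withdrawing agent always becomes unassigned, and an agent is due $k$ dates after \emph{each} of her claims. Steps 1--3 remain valid.

We number claims from the end of the opening: \emph{claim $t$} is the one made at date $T-k+t$. Its author is $o_t$, and the last claim is claim $k-1$. A claim is \emph{final} if its author makes no later claim. Permuting the claims of a batch preserves all the properties in Lemma \ref{L2}.

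\medskip\noindent\textbf{Step A. Detours.}
Suppose that $z$ holds $u$, and that the next claim is made by $y\neq z$ and does not displace $z$. In a \emph{detour} around this claim, $z$ moves to a position $w$ just before it and rejoins $u$ just after it. Here $w$ is either being unassigned, or an object that has a vacancy and that $z$ claimed earlier.

A detour changes neither the set of displaced agents nor the matching at the end of $y$'s batch. This is clear if $y$ claims neither $u$ nor $w$. If $y$ claims $u$, she takes the place of $z$. On rejoining, $z$ displaces whoever $y$ would have displaced, if anyone. If $y$ claims $w$, she is not the last of her batch. Should the presence of $z$ make $w$ full, then by Lemma \ref{L2}(c) $y$ displaces the agent whom the batch would have displaced. The last claimant of the batch then fills the place left by $z$.

If the next claim is by $z$ herself, a \emph{short detour} consists of moving to $w$ and making that claim from $w$.

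\medskip\noindent\textbf{Step B. Unblocking a short cycle.}
Let $C$ be a short cycle with $m$ members that is blocked at $T$. We show that one of two alternatives holds. The first is that we can alter the opening, using at most one detour and changing neither $\mu^*$ nor $o_t$ for $t\geq m+2$, so that $C$ is not blocked at the end of the new opening. The second is that:
\begin{itemize}
\item[(i)] claims $2,\dots,m$ are final;
\item[(ii)] if $m\leq k-3$, then $o_0\notin C\setminus\{o_1\}$;
\item[(iii)] if $m=2$, then claim 1 is final.
\end{itemize}

In this step, an agent $z$ who makes a detour always has a later claim. We let $w$ be the object of her second most recent claim, or being unassigned if she has made only one claim so far. We count the moves of the detour as claims, both in the numbering and for due dates.

Such a detour respects incentives. It ends at most four dates after $z$'s most recent claim, so it does not affect the assessment of that claim. All her earlier moves started below $w$. Subject to (A1), her move out of $w$ is rewarded, and so is her move to $w$ if she makes her next claim before that move is assessed. The last condition is automatic when the move to $w$ has a positive number.

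By (B1), it suffices to remove one member of $C$ from the list $o_1,\dots,o_m$, in which each member appears once. If claims $0$ and $1$, or claims $m$ and $m+1$, lie in one batch, interchanging them does this. So assume that neither pair lies in one batch.

\emph{Suppose that $m=2$ and $o_3=o_1$.} Write $a=o_1$ and $b=o_2$. If claims 1 and 2 are on the same object, interchange them. By Lemma \ref{L2}(c), this is feasible and displaces the same agents. Then let $a$ make a short detour between her two claims, which are now consecutive. The list becomes $a,a$.

If claims 1 and 2 are on different objects, interchange claims 2 and 3. The list again becomes $a,a$. These two claims interact only if claim 3 is on the object that $b$ joins or on the object that $b$ gives up. In the first case, the same two agents are displaced, by Lemma \ref{L2}(c). In the second case, $a$ may now find the object full. She then displaces either the agent whom her batch would have displaced, or $b$. By Lemma \ref{L2}(c), the latter happens only if $b$ has not yet moved, and $b$ then makes her claim as an unassigned agent. Either way, the matching at the end of the batch is unchanged. From now on, assume that $o_3\neq o_1$ if $m=2$.

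\emph{Suppose that (i) fails.} After permuting a batch, some non-final claim $t$ with $2\leq t\leq m$ ends its batch. Let its author $z$ start a detour immediately after it. This is possible because, if $w$ is an object, she has just vacated it. If $o_{t+1}=z$, the detour is short and $o_1$ leaves the list. Otherwise, the successive movers are $z,z,o_{t+1},z$, with the numbers $t-2,\dots,t+1$. If $t<m$, then $o_1$ leaves the list. If $t=m\geq3$, the new list contains only agents among the former $o_3,\dots,o_{m+1}$, so it misses $o_1$ or $o_2$. If $t=m=2$, the new list is $z,o_3$, which misses $o_1$.

\emph{Suppose that (ii) fails.} Let $z=o_0$ make a detour around claim 1. She replaces $o_1$ in the list. Her move to $w$ has number $-1$ and is assessed one date before the end of the opening. Her next claim has a number at most $m\leq k-3$, so it comes in time.

\emph{Suppose that (i) holds and (iii) fails.} Let $z=o_1$. Claim 2 ends a batch, so it is made on a full object. Hence $w$, if it is an object, still has the vacancy left by $z$. Let $z$ make a detour around claim 3. The list becomes $z,o_3$, which misses $o_2$ because claim 2 is final.

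In all these alterations, the last claim of the opening still displaces someone. Indeed, any batch in which a detour shifts a displacement is followed by another claim of $z$. The interchange of claims 2 and 3 affects no claim beyond claim 4.

\medskip\noindent\textbf{Step C. Running the cycles.}
With two or more cycles, Step 4 applies unchanged unless all cycles are short and the cycle $C$ containing $o_{D-1}$ is blocked at $T$. In that case, apply Step B to $C$. Under the first alternative, run $C$ first; the agent $o_{D-1}$ is unchanged because $D-1\geq m+3$. Under the second, $o_2$ is not due after $T+2$. Run another cycle first, and then run $C$ with $x_0=o_2$.

It remains to treat a single cycle that is blocked at $T$ and satisfies (i)--(iii) if it is short. If it is long, claims $1,\dots,k-1$ are final by (B2). We choose a labeling and an index $j$ with $1\leq j\leq\min\{5,m-1\}$ such that $x_0$ is not due after $T+2$ and
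\[
x_j\notin\{o_0,o_1,o_{k-2},o_{k-1}\}.
\]
If $m=2$, take $x_0=o_1$ and $j=1$. If $3\leq m\leq k-3$, take $x_0=o_2$ and $j\in\{1,2\}$ with $x_j\neq o_1$. In both cases the requirements follow from (i)--(iii). If $m\geq k-2\geq7$, take $x_0=o_2$. At least one of $x_1,\dots,x_5$ then avoids the four excluded agents.

Let $x_j$ make a detour around the last claim, with $w$ being unassigned. Then run the standard schedule from $T+2$. Agent $x_j$ is withdrawn at dates $T$ and $T+1$, when she is not due. She withdraws at $T-1$ and settles at $T+2+j\leq T+7$, without withdrawing again, so (A2) holds because $k\geq9$. Agent $x_0$ is withdrawn only after her last due date. The author of the last claim is now due at $T+k$, and nobody besides $x_0$ and $x_j$ is withdrawn before $T+k+1$. So (A1) holds.

\medskip\noindent\textbf{Step D. The matchings are distinct.}
As in Step 6, an interval between two equal matchings contains no displacement and no settlement. Each mover in the interval must then make both an improving and a worsening move in it. The worsening move cannot be a withdrawal in a standard schedule: the improving move would be an earlier claim, and the interval would contain the last displacement.

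The path contains at most one detour. So all moves in the interval are made by its author $z$, and they include her move to $w$. The move just before that one is made by another agent or displaces someone. The move just after it is made by another agent or takes $z$ above $u$, and her further claims take her higher still. So $z$ does not end the interval where she began it, a contradiction.

As before, every mover prefers the end of the path to the position she gives up, which covers $k=\infty$.
\end{proof}

\subsection{Strategy-proofness}

The EADA mechanism is not strategy-proof (Kesten, 2010). The next result shows that this is unavoidable, even if the selected matching need only belong to some stable set. The proof uses a truncation argument in the manner of Ma (1994).

\begin{atheorem}\label{T4}
Let $n\geq3$ and $k\leq n$. There is a one-to-one priority structure with $n$ agents for which no Pareto efficient and strategy-proof mechanism selects, at every preference profile, a matching that belongs to a horizon-$k$ vNM stable set.
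\end{atheorem}

\begin{proof}
Take Example \ref{Ex1} with $m=n-1$. The symbols $P$, $\mu^D$ and $\lambda_1$ keep their meaning from that example. Suppose that $f$ is such a mechanism. If any $i_j$ with $j\geq1$ drops one of her two acceptable objects, the graph of Remark \ref{R1} becomes a forest.

First let $i_j$ report only $s_j$ as acceptable. At this profile $\mu^D$ is stable and efficient, so it is the EADA matching. No improving path starts from it. Indeed, $i_j$ never moves and cannot be displaced. So the next agent in the ring can never obtain her first choice, and she never moves either. The same follows for each agent around the ring, and then for $i_0$. By Remark \ref{R1}, $f$ selects $\mu^D$ at this profile. Strategy-proofness gives $f(P)(i_j)\,R_{i_j}\,s_j$ for every $j\geq1$.

Next let $i_1$ report only $s_m$ as acceptable. Now $\lambda_1$ is stable and efficient, so it is the EADA matching. All agents other than $i_1$ hold their first choices. A path from $\lambda_1$ must therefore start with a move of $i_1$, who must hold $s_m$ within $k$ dates. For this, $i_j$ must displace $i_{j+1}$ for $j=1,\dots,m-1$, then $i_m$ must displace $i_0$ and give up $s_m$, and finally $i_1$ must join $s_m$. This takes $m+2>k$ moves. So $\phi_k(\lambda_1)=\emptyset$, and by Remark \ref{R1}, $f$ selects $\lambda_1$. Strategy-proofness at this profile gives $f(P)(i_1)\neq s_m$.

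Thus $f(P)$ respects top priorities and does not give $i_1$ her first choice. The only such matching is $\mu^D$, which is not Pareto efficient at $P$.
\end{proof}

By Theorem 1 of Atay, Mauleon and Vannetelbosch (2022), the TTC matching forms a horizon-$k$ vNM stable set for $k\geq3n-1$. The worst-case horizon required by the best efficient and strategy-proof mechanism is therefore of exact order $n$.

\subsection{Sincere improving paths}

On the paths to the TTC matching built by Atay, Mauleon and Vannetelbosch (2022), an agent may seize an object that she does not want, only in order to vacate it. Excluding such moves singles out the EADA matching.

\begin{adefinition}
A farsighted improving path is \emph{sincere} if, whenever an agent displaces someone from an object $s$,
\begin{itemize}
\item[(\textbf{i})] she prefers $s$ to every position that she gives up by this move or by an earlier move of her own, and
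\item[(\textbf{ii})] she weakly prefers her position at the end of the path to $s$.
\end{itemize}
\end{adefinition}

\begin{atheorem}\label{T5}
In every one-to-one problem, $\mu^E$ is the only matching that can be reached from every other matching by a sincere farsighted improving path.
\end{atheorem}

\begin{proof}
The paths of Theorem \ref{T1} are sincere by Lemma \ref{L2}(a) and (d). Conversely, let $\nu$ be such a matching. We show by induction on $r$ that $\nu$ agrees with $\mu^E$ outside $I_r$. This is vacuous for $r=1$. Assume it for some $r\leq\bar r$.

We first prove that $\nu\succeq\sigma_r$. If $\nu\neq\sigma_r$, take a sincere path from $\sigma_r$ to $\nu$. Suppose that some agent is displaced before she has moved. Consider the first such event, in which $i$ displaces $h$ from $s=\sigma_r(h)$. The first move of $i$ started from $\sigma_r(i)$, so sincerity gives $\nu(i)\,R_i\,s\,P_i\,\sigma_r(i)$. By the induction hypothesis, $i\in I_r$. Lemma \ref{L1} then says that $h$ outranks $i$ at $s$, a contradiction. Hence every agent either keeps her position in $\sigma_r$, or gives it up by a move of her own and prefers her position in $\nu$. So $\nu\succeq\sigma_r$.

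By Lemma \ref{L1}, $\nu$ assigns the agents of $I_r$ only to objects of $S_r$. Applying (E3) to the problem of round $r$ shows that $\nu$ agrees with $\sigma_r$, and hence with $\mu^E$, on $I_r\setminus I_{r+1}$.
\end{proof}

\subsection{Conclusion}

Efficiency and stability can be reconciled with an amount of foresight that does not depend on the market. For one-to-one problems, five steps stabilize the EADA matching, and no smaller number does so in every problem. With capacities, nine steps suffice. If strategy-proofness is also required, the horizon must grow linearly with the number of agents.

Two questions remain open. With capacities, we know only that the exact threshold for the EADA matching lies between five and nine. We also do not know whether a strategy-proof mechanism that gives up efficiency can be horizon-$k$ stable in all markets for a fixed $k\geq5$.

\section*{References}

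\begin{description}
\item Abdulkadiro\u{g}lu, A., and T. S\"onmez (2003), ``School choice: A mechanism design approach'', \textit{American Economic Review} 93, 729-747.

\item Atay, A., A. Mauleon, and V. Vannetelbosch (2022), ``Limited farsightedness in priority-based matching'', arXiv:2212.07427.

\item Atay, A., A. Mauleon, and V. Vannetelbosch (2025a), ``Limited farsightedness in priority-based matching'', \textit{Journal of Public Economic Theory} 27, e70044.

\item Atay, A., A. Mauleon, and V. Vannetelbosch (2025b), ``School choice with farsighted students'', \textit{Games and Economic Behavior}; arXiv:2212.07108.

\item Do\u{g}an, B., and L. Ehlers (2023), ``Existence of myopic-farsighted stable sets in matching markets'', working paper, later published under the same title.

\item Ehlers, L., and T. Morrill (2020), ``(Il)legal assignments in school choice'', \textit{Review of Economic Studies} 87, 1837-1875.

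\item Gale, D., and L.S. Shapley (1962), ``College admissions and the stability of marriage'', \textit{American Mathematical Monthly} 69, 9-15.

\item Herings, P.J.J., A. Mauleon, and V. Vannetelbosch (2020), ``Matching with myopic and farsighted players'', \textit{Journal of Economic Theory} 190, 105125.

\item Herings, P.J.J., and C. van Ravenswaaij (2025), ``Limited farsightedness in the housing matching model'', CentER Discussion Paper 2025-014, Tilburg University.

\item Kesten, O. (2010), ``School choice with consent'', \textit{Quarterly Journal of Economics} 125, 1297-1348.

\item Kirchsteiger, G., M. Mantovani, A. Mauleon, and V. Vannetelbosch (2016), ``Limited farsightedness in network formation'', \textit{Journal of Economic Behavior and Organization} 128, 97-120.

\item Ma, J. (1994), ``Strategy-proofness and the strict core in a market with indivisibilities'', \textit{International Journal of Game Theory} 23, 75-83.

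\item Reny, P.J. (2022), ``Efficient matching in the school choice problem'', \textit{American Economic Review} 112, 2025-2043.

\item Roth, A.E., and J.H. Vande Vate (1990), ``Random paths to stability in two-sided matching'', \textit{Econometrica} 58, 1475-1480.

\item Shapley, L.S., and H. Scarf (1974), ``On cores and indivisibility'', \textit{Journal of Mathematical Economics} 1, 23-37.

\item Tang, Q., and J. Yu (2014), ``A new perspective on Kesten's school choice with consent idea'', \textit{Journal of Economic Theory} 154, 543-561.

\item Troyan, P., D. Delacr\'etaz, and A. Kloosterman (2020), ``Essentially stable matchings'', \textit{Games and Economic Behavior} 120, 370-390.
\end{description}

\end{document}
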